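\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\frakm}{\mathfrak m}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\socle}{soc}

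\begin{document}
\title{On the Buchsbaum index and the diameter of rank-two bundles on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J60; Secondary: 13D45, 14H50}

\begin{abstract}
Let $\calE$ be a non-split rank-two vector bundle on $\PP^3$. Let $b$ be the
least integer such that the $b$th power of the maximal ideal annihilates
$\HH^1_*(\calE)$, and let $d$ be the diameter of this module. It is known that
$d=b$ when $b\leq 3$. We show that equality fails in general, and that the
largest value of $d-b$ grows linearly with $b$: one always has $d<3b$, and there
are stable bundles with $d/b$ tending to $5/4$. We also show that the Hilbert
function of $\HH^1_*(\calE)$ can have arbitrarily many local maxima, even for an
instanton bundle.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Horrocks and Serre duality, a rank-two vector bundle $\calE$ on
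$\PP^3$ splits if and only if the finite-length module $\HH^1_*(\calE)$ is zero.
Two numbers measure the size of this module. The \emph{diameter} $d(\calE)$ is
the number of degrees from its first non-zero component to its last. The
\emph{Buchsbaum index} $b(\calE)$ is the least $k$ such that the $k$th power of
the maximal ideal annihilates it. Clearly $b(\calE)\leq d(\calE)$.

The bundles with $b(\calE)=1$, $2$ and $3$ were classified by Ellia and
Fiorentini~\cite{EF87}, Ellia and Sarti~\cite{ES99}, and Ellia and
Gruson~\cite{EG15}, respectively. All are twists of instanton bundles, and all
satisfy $b(\calE)=d(\calE)$. For arbitrary finite-length modules, the simplest
way to separate the two numbers is to leave a gap in the Hilbert function.
Buraggina~\cite{Bur99} showed that $\HH^1_*(\calE)$ has no gaps. These results
leave two questions. Is the Buchsbaum index always equal to the diameter? Is the
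Hilbert function always unimodal, as it is for rank-two bundles on
$\PP^2$~\cite{FFP21}? (We do not claim that the authors cited conjectured
affirmative answers.)

We answer both questions negatively, and determine the order of magnitude by
which the diameter can exceed the Buchsbaum index. Let $\Bbbk$ be an
algebraically closed field of characteristic different from $2$. Let
$R=\Bbbk[x_0,\ldots,x_3]$, with the standard grading and homogeneous maximal
ideal $\frakm$. A bundle is \emph{normalized} if $c_1\in\{0,-1\}$; twisting
changes neither $b$ nor $d$. An \emph{instanton bundle} is a stable rank-two
bundle with $c_1=0$ and $\HH^1(\calE(-2))=0$. For a curve $Z\subseteq\PP^3$,
write $\calI_Z$ for its ideal sheaf, $I_Z=\Gamma_*(\calI_Z)$, and
\[
M(Z)=\HH^1_*(\calI_Z)=\Gamma_*(\calO_Z)/(R\cdot 1)
\]
for its \emph{Rao module}.

The main results are the following.

\begin{theorem}\label{theorem:examples}
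Let $b$ and $\tau$ be positive integers with
\[
b\geq 4\tau+6\left\lceil\sqrt{b+1}\,\right\rceil.
\]
Then there is a stable rank-two bundle $\calE$ on $\PP^3$, with $c_1=0$ and
$c_2=b+2\tau+2$, such that
\[
b(\calE)=b\quad\text{and}\quad d(\calE)=b+\tau.
\]
The module $\HH^1_*(\calE)$ is generated in negative degrees.
\end{theorem}

In the other direction, the diameter is bounded linearly by the Buchsbaum index,
with no assumption on stability or on $c_2$.

\begin{theorem}\label{theorem:bounds}
Let $\calE$ be a normalized non-split rank-two bundle on $\PP^3$. Let $g$ be the
largest degree of a minimal generator of $\HH^1_*(\calE)$. Then
\begin{enumerate}
\item\label{bounds:general} $d(\calE)\leq 3b(\calE)-2-c_1$;
\item\label{bounds:generators} $2d(\calE)\leq 3b(\calE)+4g+2c_1+3$.
\end{enumerate}
In particular, if $\HH^1_*(\calE)$ is generated in negative degrees, then
$2d(\calE)\leq 3b(\calE)-1$.
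\end{theorem}

\begin{corollary}\label{corollary:growth}
Let $D(b)$ be the largest diameter of a rank-two bundle on $\PP^3$ of Buchsbaum
index $b$. Then, as $b\to\infty$,
\[
\tfrac54\,b-O(\sqrt b)\leq D(b)\leq 3b-1.
\]
\end{corollary}

We do not determine the best constant in Corollary~\ref{corollary:growth}. The
next theorem answers the second question.

\begin{theorem}\label{theorem:peaks}
For every $s\geq1$ there are an instanton bundle $\calE$ on $\PP^3$ and integers
$j_1<j_2<\cdots<j_{2s}$ such that
\[
h^1(\calE(j_1))>h^1(\calE(j_2))<h^1(\calE(j_3))>\cdots
<h^1(\calE(j_{2s-1}))>h^1(\calE(j_{2s})).
\]
\end{theorem}

A general section of a large twist of $\calE$ vanishes on a smooth connected
subcanonical curve~\cite[\S1]{Har78}, whose Rao module is a shift of
$\HH^1_*(\calE)$. Hence the modules of Theorems~\ref{theorem:examples}
and~\ref{theorem:peaks} occur, up to a shift, for such curves.

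Section~\ref{section:prelim} contains the preliminary results. The curves that
give our bundles are constructed in Section~\ref{section:construction}, and the
theorems are proved in Section~\ref{section:proofs}. In
Section~\ref{section:compare} we compare them with known results and state what
remains undecided.

\section{Preliminaries}\label{section:prelim}

We use three known constructions. Curves need not be reduced or connected. The
first construction is a case of the Serre
correspondence~\cite[Theorem~1.1 and \S3]{Har78}.

\begin{proposition}\label{proposition:serre}
Let $Z\subseteq\PP^3$ be a local complete intersection curve with
$\omega_Z\simeq\calO_Z(-2)$. There is an exact sequence
\[
0\to\calO_{\PP^3}(-1)\to\calE\to\calI_Z(1)\to0,
\]
in which $\calE$ is a rank-two bundle with $c_1=0$ and $c_2=\deg Z-1$. One has
$\HH^1_*(\calE)\simeq M(Z)(1)$, and $\calE$ is stable if $Z$ lies in no plane.
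\end{proposition}

The second is Ferrand's doubling; see~\cite{Fer75} and~\cite[\S1]{Har78}.

\begin{proposition}\label{proposition:ferrand}
Let $Y\subseteq\PP^3$ be a local complete intersection curve with
$\HH^1(\omega_Y(2))=0$. The kernel of a surjection $\calI_Y\to\omega_Y(2)$ is the
ideal sheaf of a local complete intersection curve $X$ with $\deg X=2\deg Y$ and
$\omega_X\simeq\calO_X(-2)$.
\end{proposition}

The third is the Horrocks monad; see~\cite{BH78}.

\begin{proposition}\label{proposition:monad}
Every vector bundle on $\PP^3$ is the cohomology of a monad
$\calU\to\calW\to\calV$ whose terms are direct sums of line bundles. (The first
map is the inclusion of a subbundle and the second is surjective.)
\end{proposition}

The next lemma locates the socle of $\HH^1_*(\calE)$. It is a version for
$\Gamma_*(\calE)$ of a result of Kummini and
Subramanian~\cite[Lemma~2.3 and Proposition~2.4]{KS25}. They bound the socle
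degrees of the Rao module of a saturated ideal by the degree of its third
generator, through the last syzygies of the ideal.

\begin{lemma}\label{lemma:socle}
Let $\calE$ be a normalized non-split rank-two bundle on $\PP^3$, and let
$M=\HH^1_*(\calE)$. Then $(\socle M)_j=0$ for all $j<-1$.
\end{lemma}

\begin{proof}
The module $G=\Gamma_*(\calE)$ is reflexive of rank two and is not free. Let
$s_1,s_2,s_3,\ldots$ be minimal homogeneous generators, of degrees
$t_1\leq t_2\leq t_3\leq\cdots$.

The elements $s_1,s_2$ are linearly independent over $R$. Otherwise
$fs_1=f's_2$ for coprime non-zero forms $f,f'$. Since $G$ is reflexive, there is
$s\in G$ with $s_1=f's$ and $s_2=fs$. The minimality of $t_1$ forces $f'$ to be
constant, so $s_2\in Rs_1$, which is impossible. Thus $s_1\wedge s_2$ is a
non-zero form of degree $t_1+t_2+c_1$. It is not constant, since $\calE$ does not
split. Hence $t_3\geq t_2\geq1$.

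As $\HH^2_\frakm(G)=M\neq0$, the depth of $G$ is two. Let
$0\to F_2\to F_1\to F_0\to G\to0$ be its minimal free resolution. A relation of
degree at most $t_3$ can involve only $s_1$ and $s_2$, and so is zero. Therefore
$F_1$ is generated in degrees at least $t_3+1$, and $F_2$ in degrees at least
$t_3+2$. By local duality, the graded $\Bbbk$-dual of $M$ is
$\Ext^2_R(G,R(-4))$. Hence
\[
\dim_\Bbbk(\socle M)_j=\dim_\Bbbk(F_2\otimes_R\Bbbk)_{j+4}.
\]
This vanishes for $j<t_3-2$, and in particular for $j<-1$.
\end{proof}

We also need a duality for the symmetric square of $M$. Its proof takes an
exterior power of the monad, a device used, for example, in~\cite{CO03}
and~\cite{KPR03}. We make no claim of novelty for this lemma.

\begin{lemma}\label{lemma:duality}
Let $\calE$ be a rank-two bundle on $\PP^3$, and let $M=\HH^1_*(\calE)$. For
every $j$, the vector spaces $(\Sym^2_RM)_j$ and $(\Sym^2_RM)_{-4-2c_1-j}$ are
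dual.
\end{lemma}

\begin{proof}
Take a monad for $\calE$ as in Proposition~\ref{proposition:monad}, placed in
degrees $-1,0,1$. The cokernel of $\Gamma_*(\calW)\to\Gamma_*(\calV)$ is $M$. The
dual monad has cohomology $\calE^*\simeq\calE(-c_1)$, so the cokernel of
$\Gamma_*(\calW^*)\to\Gamma_*(\calU^*)$ is $M(-c_1)$.

Since $2$ is invertible, the antisymmetric part of the tensor square of the monad
is a direct summand. It is a complex
\[
\calK^\bullet:\quad
\Sym^2\calU\to\calU\otimes\calW\to
\textstyle\bigwedge^2\calW\oplus(\calU\otimes\calV)\to
\calW\otimes\calV\to\Sym^2\calV
\]
in degrees $-2,\ldots,2$. Its only cohomology sheaf is
$\bigwedge^2\calE=\calO_{\PP^3}(c_1)$, in degree zero.

Consider the spectral sequence with $E_1^{p,q}=\HH^q(\calK^p(j))$, which
converges to $\HH^{p+q}(\calO_{\PP^3}(c_1+j))$. Only the rows $q=0$ and $q=3$ are
non-zero. The last map of $\calK^\bullet$ gives the usual presentation of a
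symmetric square, and so does the dual of the first map. Hence, using Serre
duality for the second identity,
\[
E_2^{2,0}=(\Sym^2_RM)_j,\qquad
E_2^{-2,3}=\left((\Sym^2_RM)_{-4-2c_1-j}\right)^*.
\]
The only further differential that can be non-zero is
$d_4:E_4^{-2,3}\to E_4^{2,0}$. Its kernel and cokernel are subquotients of
$\HH^1(\calO_{\PP^3}(c_1+j))$ and $\HH^2(\calO_{\PP^3}(c_1+j))$, respectively.
Both vanish, so $d_4$ is an isomorphism.
\end{proof}

The remaining two lemmas concern unions of lines.

\begin{lemma}\label{lemma:lines}
Let $X$ be a union of $n\geq1$ pairwise disjoint lines. Then $M(X)$ is generated
in degree zero, and $M(X)_j=0$ for $j\geq n-1$. If $n\geq2$ and some line $L$
meets all $n$ lines, then $M(X)_{n-2}\neq0$.
\end{lemma}

\begin{proof}
The module $\Gamma_*(\calO_X)$ is generated in degree zero, which gives the first
assertion. We prove the vanishing by induction on $n$, the case $n=1$ being
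clear. Let $H$ be a general plane containing one of the lines, and let $X'$ be
the union of the others. Then $P=H\cap X'$ consists of $n-1$ points, and we have
an exact sequence
\[
0\to\calI_{X'}(j-1)\to\calI_X(j)\to\calI_{P,H}(j-1)\to0.
\]
For $j\geq n-1$, the first term has no $\HH^1$, by induction. Neither has the
last, since $n-1$ points impose independent conditions on forms of degree at
least $n-2$.

For the last assertion, note that
$\HH^0(\calO_X(n-2))\to\HH^0(\calO_{X\cap L}(n-2))\simeq\Bbbk^n$ is surjective.
The map from $R_{n-2}$ to $\Bbbk^n$ is not, because it factors through
$\HH^0(\calO_L(n-2))$, which has dimension $n-1$.
\end{proof}

\begin{lemma}\label{lemma:separation}
Let $Q_1,\ldots,Q_p$ be quadric surfaces. Let $X'=X'_1\cup\cdots\cup X'_p$, where
$X'_i$ is a union of at most $q$ lines on $Q_i$. Let $X$ be a curve disjoint from
$X'$, no point of which lies on two of the $Q_i$. Let $N\geq2p+q$. If
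\[
\HH^1(\calI_X(j-N))=0\quad\text{and}\quad\HH^1(\calO_X(j-2N))=0,
\]
then the restriction map $(I_{X'})_j\to\HH^0(\calO_X(j))$ is surjective.
\end{lemma}

\begin{proof}
Let $x\in X$. Take the product of the equations of those $Q_i$ that do not
contain $x$. If some $Q_i$ contains $x$, multiply further, for each line of
$X'_i$, by a linear form that vanishes on that line and not at $x$. The result
lies in $I_{X'}$, does not vanish at $x$, and has degree at most $N$. Hence
$(I_{X'})_N$ has no base point on $X$. Since $\dim X=1$, two general members
$f,f'$ have no common zero on $X$. They give an exact Koszul complex
\[
0\to\calO_X(j-2N)\to\calO_X(j-N)^{\oplus2}\to\calO_X(j)\to0.
\]
By the second vanishing hypothesis, every section of $\calO_X(j)$ equals
$fu+f'u'$ with $u,u'\in\HH^0(\calO_X(j-N))$. By the first, $u$ and $u'$ are
restrictions of forms.
\end{proof}

\section{A construction}\label{section:construction}

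The curve for Theorem~\ref{theorem:examples} has two disjoint parts. A multiple
line contributes a generator of negative degree to the Rao module. A set of lines
with a common transversal makes the module non-zero in a high degree. We place
the lines on few quadrics, so that Lemma~\ref{lemma:separation} prevents the
generator of negative degree from reaching that degree.

Fix $\tau\geq1$. Let $\Lambda$ be the line $x_0=x_1=0$, and let $Y$ be the
complete intersection with ideal $(x_0,x_1^{\tau+1})$. Then
$\omega_Y(2)=\calO_Y(\tau)$, and $\HH^1(\omega_Y(2))$ is dual to
$\HH^0(\calO_Y(-2))=0$. The map
\[
\calI_Y/\calI_Y^2=\calO_Y(-1)\oplus\calO_Y(-\tau-1)\to\calO_Y(\tau),\qquad
x_0\mapsto x_2^{\tau+1},\quad x_1^{\tau+1}\mapsto x_3^{2\tau+1},
\]
is surjective. Let $X_\tau$ be the curve that it defines by
Proposition~\ref{proposition:ferrand}. It is supported on $\Lambda$, has degree
$2\tau+2$, and satisfies $\omega_{X_\tau}\simeq\calO_{X_\tau}(-2)$.

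\begin{lemma}\label{lemma:double}
With this notation:
\begin{enumerate}
\item\label{double:generators} $\Gamma_*(\calO_{X_\tau})$ is generated over $R$
by $1$ and a non-zero element $\epsilon$ of degree $-\tau$;
\item\label{double:rao} $M(X_\tau)_j=0$ for $j>3\tau$;
\item\label{double:speciality} $\HH^1(\calO_{X_\tau}(j))=0$ for $j\geq\tau-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Gamma_*$ to
$0\to\calO_Y(\tau)\to\calO_{X_\tau}\to\calO_Y\to0$. Since
$\Gamma_*(\calO_Y)=R/I_Y$, we get an exact sequence
\[
0\to(R/I_Y)(\tau)\to\Gamma_*(\calO_{X_\tau})\to R/I_Y\to0.
\]
This proves~\eqref{double:generators}, with $\epsilon$ the generator of the first
term. The image of $I_Y$ in that term is $(x_2^{\tau+1},x_3^{2\tau+1})\epsilon$.
Hence
\[
M(X_\tau)\simeq\left(R/(x_0,x_1^{\tau+1},x_2^{\tau+1},x_3^{2\tau+1})\right)(\tau),
\]
whose last non-zero degree is $4\tau-\tau$. This proves~\eqref{double:rao}.
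Finally, $\HH^1(\calO_{X_\tau}(j))$ is dual to $\HH^0(\calO_{X_\tau}(-2-j))$,
which is zero when $-2-j<-\tau$.
\end{proof}

Let $n\geq2$ and $h=\lceil\sqrt n\,\rceil$. Choose a line $L$ disjoint from
$\Lambda$, and general quadrics $Q_1,\ldots,Q_h$ containing $L$. They are smooth,
and they meet $\Lambda$ in pairwise disjoint finite sets. Choose successively $n$
lines, at most $h$ on each $Q_i$, each general in the ruling of $Q_i$ whose
members meet $L$ in one point. A line chosen earlier either belongs to that
ruling or meets $Q_i$ in a finite set. Hence the lines are pairwise disjoint, and
disjoint from $\Lambda$. Let $X'_n$ be their union.

\begin{definition}\label{definition:Z}
Let $Z_{\tau,n}=X_\tau\cup X'_n$.
\end{definition}

For Theorem~\ref{theorem:peaks} we use lines alone. Let
$n_1\geq n_2\geq\cdots\geq n_K$ be positive integers. Let $S_1,\ldots,S_K$ be
general smooth quadrics, so that no two share a line and no three share a curve.
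Choose successively, for each $i$, a union $T_i$ of $n_i$ general lines of one
ruling of $S_i$. All these lines are pairwise disjoint. No line of $T_i$ lies on
another of the quadrics, and no point of $T_i$ lies on two others.

\begin{definition}\label{definition:W}
Let $W_i=T_i\cup\cdots\cup T_K$, with $W_{K+1}=\varnothing$, and let $W=W_1$. Set
\[
p_i=2\deg W_{i+1},\qquad
\varphi_i(j)=(j-2i+3)\bigl(n_i-(j-2i+3)\bigr).
\]
\end{definition}

\begin{lemma}\label{lemma:formula}
Let $0\leq l\leq K$ and $j\geq2K$. Assume that $j<n_i$ for all $i\leq l$. Then
\[
h^1(\calI_W(j))\geq\sum_{i=1}^l\bigl(\varphi_i(j)+p_i\bigr).
\]
Equality holds if $l<K$ and $j\geq2n_{l+1}+6K$.
\end{lemma}

\begin{proof}
The scheme $P_i=W_{i+1}\cap S_i$ has length $p_i$ and is disjoint from $T_i$. We
have exact sequences
\[
0\to\calI_{W_{i+1}}(a-2)\to\calI_{W_i}(a)\to
\calI_{P_i,S_i}\otimes\calO_{S_i}(a-n_i,a)\to0.
\]
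Suppose that $1\leq a<n_i$. Then $\calO_{S_i}(a-n_i,a)$ has no sections. So the
last term has $h^0=0$ and $h^1=(a+1)(n_i-a-1)+p_i$. Moreover,
$\HH^2(\calI_{W_{i+1}}(a-2))=\HH^1(\calO_{W_{i+1}}(a-2))=0$. Thus $h^1$ is
additive on this sequence. Taking $a=j-2(i-1)$ for $i=1,\ldots,l$ gives
\[
h^1(\calI_W(j))=\sum_{i=1}^l\bigl(\varphi_i(j)+p_i\bigr)
+h^1(\calI_{W_{l+1}}(j-2l)).
\]
This proves the inequality.

For the equality, set $N=2K+n_{l+1}$ and $j'=j-2l$, so that $j'\geq2N$. Let
$i>l$. By Lemma~\ref{lemma:lines}, $\HH^1(\calI_{T_i}(j'-N))=0$. Also
$\HH^1(\calO_{T_i}(j'-2N))=0$. By Lemma~\ref{lemma:separation}, every section of
$\calO_{T_i}(j')$ is the restriction of a form vanishing on the rest of
$W_{l+1}$. As this holds for every $i>l$, we get
$\HH^1(\calI_{W_{l+1}}(j'))=0$.
\end{proof}

\section{Proofs}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:examples}]
Set $n=b+1$ and $h=\lceil\sqrt n\,\rceil$, so that $b\geq4\tau+6h$. Let
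$Z=Z_{\tau,n}$ (Definition~\ref{definition:Z}). It is a local complete
intersection with $\omega_Z\simeq\calO_Z(-2)$, since each connected component is.
It has degree $b+2\tau+3$ and lies in no plane.
Proposition~\ref{proposition:serre} gives a stable bundle $\calE$ with the stated
Chern classes and with $\HH^1_*(\calE)=M(Z)(1)$.

We have
$\Gamma_*(\calO_Z)=\Gamma_*(\calO_{X_\tau})\oplus\Gamma_*(\calO_{X'_n})$. By
Lemma~\ref{lemma:double}\eqref{double:generators}, $M(Z)$ is generated by
elements of degree zero and the class $\bar\epsilon$ of $(\epsilon,0)$. This
class is non-zero, because $R_{-\tau}=0$. Thus the first non-zero degree of
$M(Z)$ is $-\tau$, and $\HH^1_*(\calE)$ is generated in degrees $-\tau-1$ and
$-1$.

Let $A$ be the image of $\Gamma_*(\calO_{X_\tau})$ in $M(Z)$. Then
\begin{equation}\label{equation:extension}
0\to A\to M(Z)\to M(X'_n)\to0
\end{equation}
is exact. Apply Lemma~\ref{lemma:separation} to $X_\tau$ and $X'_n$, with $p=q=h$
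and $N=3h$. By Lemma~\ref{lemma:double}\eqref{double:rao}
and~\eqref{double:speciality}, its vanishing hypotheses hold for
$j\geq3\tau+6h$. Therefore
\begin{equation}\label{equation:A}
A_j=0\quad\text{for all }j\geq3\tau+6h.
\end{equation}

By Lemma~\ref{lemma:lines}, $M(X'_n)$ is generated in degree zero and its last
non-zero degree is $b-1$. Together with \eqref{equation:extension}
and~\eqref{equation:A}, this shows that the last non-zero degree of $M(Z)$ is
$b-1$, and that $\frakm^{b-1}M(Z)\neq0$. In particular, $d(\calE)=b+\tau$.

It remains to see that $\frakm^b$ annihilates the generators of $M(Z)$. This is
clear for those of degree zero. The submodule $\frakm^b\bar\epsilon$ lies in $A$
in degrees at least $b-\tau\geq3\tau+6h$, so it is zero by~\eqref{equation:A}.
Hence $b(\calE)=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bounds}]
Write $M=\HH^1_*(\calE)$, $b=b(\calE)$ and $d=d(\calE)$. Let $r$ be the first
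non-zero degree of $M$. Since $\frakm^bM=0$, the last non-zero degree is at most
$g+b-1$. Hence
\begin{equation}\label{equation:diameter}
d\leq g+b-r.
\end{equation}

Let $M^{(2)}=\Sym^2_RM$. It is annihilated by $\frakm^b$, and
$M^{(2)}\otimes_R\Bbbk=\Sym^2_\Bbbk(M\otimes_R\Bbbk)$. So the smallest and
largest degrees of its minimal generators are $2r$ and $2g$. By
Lemma~\ref{lemma:duality}, its last non-zero degree is $-4-2c_1-2r$. It follows
that
\begin{equation}\label{equation:square}
2g\leq-4-2c_1-2r\leq2g+b-1.
\end{equation}

\eqref{bounds:general}: A non-zero element of $M_r$ has a non-zero homogeneous
multiple in $\socle M$. That multiple has degree at most $r+b-1$. By
Lemma~\ref{lemma:socle}, its degree is at least $-1$. Hence $-r\leq b$. The first
inequality in~\eqref{equation:square} gives $g\leq-r-2-c_1$. Substituting
in~\eqref{equation:diameter}, we get
\[
d\leq b-2r-2-c_1\leq3b-2-c_1.
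\]

\eqref{bounds:generators}: The second inequality in~\eqref{equation:square} gives
$-2r\leq b+2g+2c_1+3$. Hence
\[
2d\leq2g+2b-2r\leq3b+4g+2c_1+3.
\]
The last assertion follows on taking $g\leq-1$ and $c_1\leq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:growth}]
The upper bound is Theorem~\ref{theorem:bounds}\eqref{bounds:general}. For the
lower bound, apply Theorem~\ref{theorem:examples} with
$\tau=\left\lfloor\bigl(b-6\lceil\sqrt{b+1}\,\rceil\bigr)/4\right\rfloor$, which
is positive for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:peaks}]
For $1\leq\nu\leq s$, set
\[
K_\nu=40^{2(s-\nu)},\qquad \beta_\nu=40^{2s+\nu},\qquad
u_\nu=\beta_\nu/2-1,\qquad v_\nu=3\beta_\nu,
\]
and let $K=\sum_\nu K_\nu$. Then $2K\leq u_1<v_1<u_2<\cdots<u_s<v_s$. Since
$K_\nu\beta_\nu=40^{4s-\nu}$, we also have
\begin{equation}\label{equation:scales}
8K\leq\beta_1\quad\text{and}\quad
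\sum_{\mu>\nu}K_\mu\beta_\mu<\frac{K_\nu\beta_\nu}{39}.
\end{equation}

Let $n_1\geq\cdots\geq n_K$ be the sequence in which $\beta_\nu$ occurs $K_\nu$
times. Let $W$ be the curve of Definition~\ref{definition:W}, and write
$f(j)=h^1(\calI_W(j))$. By Lemma~\ref{lemma:formula},
\begin{equation}\label{equation:values}
f(u_\nu)\geq\sum_{n_i\geq\beta_\nu}\bigl(\varphi_i(u_\nu)+p_i\bigr),\qquad
f(v_\nu)=\sum_{n_i>\beta_\nu}\bigl(\varphi_i(v_\nu)+p_i\bigr).
\end{equation}
The equality uses $v_\nu\geq2\beta_\nu+6K$. All the values of the $\varphi_i$
that appear here are non-negative.

The function $\varphi_i$ is strictly increasing for $j\leq n_i/2-1$. If $\nu<s$
and $n_i\geq\beta_{\nu+1}$, then $v_\nu<u_{\nu+1}\leq n_i/2-1$.
Hence~\eqref{equation:values} gives $f(v_\nu)<f(u_{\nu+1})$.

Next, if $n_i=\beta_\nu$, then
\[
\varphi_i(u_\nu)\geq\left(\frac{\beta_\nu}2-2K\right)\frac{\beta_\nu}2
\geq\frac{\beta_\nu^2}8.
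\]
If $n_i>\beta_\nu$, then $\varphi_i(v_\nu)\leq4\beta_\nu n_i$. By
\eqref{equation:scales} and~\eqref{equation:values},
\[
f(u_\nu)-f(v_\nu)
\geq\frac{K_\nu\beta_\nu^2}8-4\beta_\nu\sum_{\mu>\nu}K_\mu\beta_\mu
>\left(\frac18-\frac4{39}\right)K_\nu\beta_\nu^2>0.
\]

Let $\calE$ be the bundle attached to $W$ by
Proposition~\ref{proposition:serre}. It is stable, and
$\HH^1(\calE(-2))=M(W)_{-1}=0$, so it is an instanton bundle. Since
$h^1(\calE(j))=f(j+1)$, we may take $j_{2\nu-1}=u_\nu-1$ and $j_{2\nu}=v_\nu-1$.
\end{proof}

\section{Comparison with some known results}\label{section:compare}

The equality $b(\calE)=d(\calE)$ holds whenever $\HH^1_*(\calE)$ is generated in
a single degree. This covers instanton bundles, and hence all the bundles
classified in~\cite{EF87}, \cite{ES99} and~\cite{EG15}. It also covers Ein's
generalized null correlation bundles~\cite{Ein88}, whose modules are cyclic.
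Theorem~\ref{theorem:examples} shows that generators in two degrees are enough
for it to fail, even though the Rao module of each of $X_\tau$ and $X'_n$ is
generated in a single degree.

For rank-two bundles on $\PP^2$, the module $\HH^1_*(\calE)$ has the weak
Lefschetz property and a unimodal Hilbert function~\cite{FFP21}. Migliore, Nagel,
Peterson and Turatti~\cite{MNPT26} study Lefschetz properties of Rao modules of
space curves, and show that the weak Lefschetz property can fail even for smooth
irreducible curves. That failure is therefore not claimed here as new. The
content of Theorem~\ref{theorem:peaks} is that the number of local maxima is
unbounded for instanton bundles, and hence for smooth connected subcanonical
curves.

Two numerical questions remain undecided. First, our results place
$\limsup_b D(b)/b$ between $5/4$ and $3$. For normalized bundles whose module is
generated in negative degrees, they place the corresponding constant between
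$5/4$ and $3/2$. Second, the least $b$ with $D(b)>b$ is at least $4$, by the
classifications above. It is at most $46$, by Theorem~\ref{theorem:examples} with
$\tau=1$; we have not tried to minimize this value.

\begin{thebibliography}{MNPT26}

\bibitem[BH78]{BH78}
W.~Barth and K.~Hulek.
\newblock Monads and moduli of vector bundles.
\newblock {\em Manuscripta Math.}, 25:323--347, 1978.

\bibitem[Bur99]{Bur99}
A.~Buraggina.
\newblock Biliaison classes of reflexive sheaves.
\newblock {\em Math. Nachr.}, 201:53--76, 1999.

\bibitem[CO03]{CO03}
L.~Costa and G.~Ottaviani.
\newblock Nondegenerate multidimensional matrices and instanton bundles.
\newblock {\em Trans. Amer. Math. Soc.}, 355:49--55, 2003.

\bibitem[EF87]{EF87}
Ph.~Ellia and M.~Fiorentini.
\newblock Quelques remarques sur les courbes arithm\'etiquement Buchsbaum de
l'espace projectif.
\newblock {\em Ann. Univ. Ferrara Sez. VII}, 33:89--111, 1987.

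\bibitem[EG15]{EG15}
Ph.~Ellia and L.~Gruson.
\newblock On the Buchsbaum index of rank two vector bundles on $\PP^3$.
\newblock {\em Rend. Istit. Mat. Univ. Trieste}, 47, 2015.

\bibitem[Ein88]{Ein88}
L.~Ein.
\newblock Generalized null correlation bundles.
\newblock {\em Nagoya Math. J.}, 111:13--24, 1988.

\bibitem[ES99]{ES99}
Ph.~Ellia and A.~Sarti.
\newblock On codimension two $k$-Buchsbaum subvarieties of $\PP^n$.
\newblock In {\em Commutative algebra and algebraic geometry (Ferrara)}, volume
206 of {\em Lecture Notes in Pure and Appl. Math.}, pages 81--92. Dekker, New
York, 1999.

\bibitem[Fer75]{Fer75}
D.~Ferrand.
\newblock Courbes gauches et fibr\'es de rang $2$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 281:345--347, 1975.

\bibitem[FFP21]{FFP21}
G.~Failla, Z.~Flores and C.~Peterson.
\newblock On the weak Lefschetz property for vector bundles on $\PP^2$.
\newblock {\em J. Algebra}, 568:22--34, 2021.

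\bibitem[Har78]{Har78}
R.~Hartshorne.
\newblock Stable vector bundles of rank $2$ on $\PP^3$.
\newblock {\em Math. Ann.}, 238:229--280, 1978.

\bibitem[KPR03]{KPR03}
N.~Mohan Kumar, C.~Peterson and A.~P. Rao.
\newblock Monads on projective spaces.
\newblock {\em Manuscripta Math.}, 112:183--189, 2003.

\bibitem[KS25]{KS25}
M.~Kummini and A.~Subramanian.
\newblock On codimension-two subcanonical varieties inside $\PP^n$.
\newblock arXiv preprint, November 2025.

\bibitem[MNPT26]{MNPT26}
J.~Migliore, U.~Nagel, C.~Peterson and E.~Teixeira Turatti.
\newblock Weak and strong Lefschetz properties for Hartshorne--Rao modules of
curves in $\PP^3$.
\newblock arXiv:2605.19434, 2026.

\end{thebibliography}
\end{document}
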